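\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calL}{\mathcal L}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calP}{\mathcal P}
\newcommand{\calS}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Bifurcations that Break Local Symmetry]
{Generic Bifurcations that Break Synchrony and Anti-Synchrony in Gradient Graph Network Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Difference-coupled vector fields on a graph have invariant subspaces that are not caused by symmetry.
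We develop the generic steady-state bifurcation theory of these subspaces for gradient vector fields, on every graph and for cells of every dimension.
We attach a polynomial to each invariant subspace, and show that its irreducible factors determine the generic critical eigenspaces.
Every minimal invariant subspace containing new critical directions carries bifurcating branches, whatever the multiplicity of the critical eigenvalue.
In particular, every edge in the Hasse diagram of synchrony and anti-synchrony subspaces is a structurally stable bifurcation.
Generic bifurcations are finitely determined, and every branch has growth exponent $1$ or $1/2$.
We also realize the branches of every nondegenerate cubic form on a graph, which shows that our lower bound on the number of branches is sharp.
\end{abstract}

\maketitle

\section{Introduction}

Steady-state bifurcation with a finite symmetry group is governed by a few general principles.
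Generic critical eigenspaces are irreducible representations \cite{GSS}.
Generic bifurcations have finitely many branches, persist under perturbation, and are determined by finitely many derivatives \cite{Field}.
In gradient systems, every maximal isotropy subgroup of the critical eigenspace gives a branch; see \cite{FieldBook}.

Coupled cell networks have invariant subspaces that no group explains \cite{SGP}.
Neuberger, Sieben and Swift met such \emph{anomalous} subspaces while following branches of semilinear equations on graphs \cite{NSS3}.
In \cite{NSS} they classified the subspaces that are invariant for difference-coupled vector fields, and computed their lattices.
Their stated purpose was to prepare for a theory of the bifurcations that break these local symmetries.
Such a theory should identify the generic critical eigenspaces, and it should say which inclusions in the lattice must carry branches.

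The known branching results restrict the critical eigenspace.
The Synchrony Branching Lemma \cite{GL} concerns fully synchronous states of regular networks, and an eigenvalue that is simple within a synchrony subspace.
Soares \cite{Soares} extended it to semisimple eigenvalues of odd multiplicity and to certain double eigenvalues.
The work closest to ours is the Bifurcation Lemma for Invariant Subspaces \cite{BLIS}.
It applies to any two nested invariant subspaces, provided the kernel misses the smaller one and meets the larger one in a line. It takes the crossing of the eigenvalue as a hypothesis.
A different approach uses hidden monoid symmetry \cite{RinkSanders,Schwenker}, and works with all monoid equivariant vector fields rather than the difference-coupled ones.
Directed networks can behave very differently from symmetric systems. They can have generic bifurcations of high degeneracy \cite{SG}, and branches that grow faster than a square root \cite{GNR}.

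In this paper we prove network versions of all three principles for difference-coupled vector fields that are gradients.
For one-dimensional cells, the gradient property only requires the coupling function to be odd.
Thus the setting contains the equations of \cite{NSS3}, and the smooth odd-difference-coupled and linear-difference-coupled scalar systems of \cite{NSS}.
Gradient networks in general are described in \cite{MR}.

The place of irreducible representations is taken by the irreducible factors of one polynomial $P_W$ for each invariant subspace $W$.
This polynomial is the determinant of the general Jacobian at a point of $W$.
Our main Theorem~\ref{main} says that every singular point of a generic family belongs to exactly one pair $(W,q)$, where $q$ is a factor of $P_W$, and that every pair occurs.
The multiplicities of $q$ give the dimension of the kernel within every larger invariant subspace.
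Branches bifurcate in each subspace where this dimension increases, with no condition on its size or parity.
This remains true when the mother branch has a fold at the same point, a coincidence that anti-synchrony can force.
All branches have growth exponent $1$ or $1/2$, and the branching pattern is stable and finitely determined.

The difficulty is that there are few admissible perturbations. All cells share one function, and the states of different cells collide at the bifurcation point.
We use interpolation at colliding nodes to replace a smooth family by a point that moves in a fixed space of polynomials. The branches are then read off near a general point of a discriminant.
The use of a universal finite-dimensional model follows the equivariant transversality theory of Bierstone and Field \cite{FieldBook}.
The reduction works because of a square root bound on the size of every real branch, which we prove by differentiating its energy in two ways.
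Once all critical eigenvalues are known to cross together, branches come from the classical principle that a change of Morse index forces bifurcation \cite{CL}.

Finally, we construct graphs whose branches are those of an arbitrary nondegenerate cubic form.
Hence local symmetries produce generic bifurcations that are impossible for irreducible representations.

\section{Gradient Graph Network Systems}

Let $G$ be a connected simple graph with cells $1,\dots,n$. Let $V=\R^k$ be the cell phase space, and give $V^n$ the standard inner product. Smooth means $C^\infty$.

\subsection{Vector Fields and Invariant Subspaces}

\begin{definition}
A \emph{potential} is a pair $F=(U,H)$ of smooth functions $V\to\R$ with $H$ even. Its \emph{energy} and its vector field are
\[
E^F(x):=\sum_i U(x_i)-\sum_{\text{edges } ij}H(x_j-x_i),\qquad f^F:=\nabla E^F .
\]
With $g=\nabla U$ and $h=\nabla H$, this is the difference-coupled vector field
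\begin{equation}\label{field}
f^F_i(x)=g(x_i)+\sum_{j\sim i}h(x_j-x_i).
\end{equation}
We obtain four \emph{classes} of potentials by making two choices.
\begin{enumerate}
\item The internal dynamics is \emph{arbitrary}, or it is \emph{odd}, meaning that $U$ is even.
\item The coupling is \emph{general}, or it is \emph{Laplacian}, meaning that $H(v)=|v|^2/2$.
\end{enumerate}
\end{definition}

We fix $G$, $k$ and one of the classes. All potentials and perturbations stay in this class.
With Laplacian coupling the sum in Equation~\eqref{field} is $-(Lx)_i$, where $L$ is the graph Laplacian.

\begin{definition}
A \emph{polydiagonal} is a subspace of $V^n$ defined by equations $x_i=x_j$. For odd internal dynamics we also allow equations $x_i=-x_j$, including $x_i=0$.
Let $\calL$ be the set of polydiagonals that are invariant under every $f^F$ in the class.
The \emph{type} of $x\in V^n$ is the smallest member of $\calL$ containing $x$.
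\end{definition}

The type exists because $\calL$ is finite and closed under intersection.

\begin{rem}
The lattice $\calL$ is identified by \cite[Theorem 5.2]{NSS}.
For arbitrary internal dynamics it consists of the exo-balanced subspaces. These are given by the partitions in which two cells of one part have equally many neighbors in each other part.
For odd internal dynamics it also contains the odd-balanced subspaces if the coupling is general, and the linear-balanced subspaces if the coupling is Laplacian.
The restriction to gradients adds no polydiagonals, as one sees from potentials that depend on one coordinate of $V$.
Our proofs use only the definition of $\calL$.
\end{rem}

\begin{definition}
The \emph{cell nodes} of $x$ are the points $x_i$, together with the points $-x_i$ if the internal dynamics is odd.
If the coupling is general, the \emph{edge nodes} of $x$ are the points $\pm(x_j-x_i)$ for the edges $ij$.
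Two points lie in the same \emph{stratum} if they have the same equalities among their cell nodes and the same equalities among their edge nodes.
For a polydiagonal $W$, let $W^\circ$ be the stratum that is open and dense in $W$.

The \emph{$j$-jet of $F$ at $x$} consists of the derivatives of order at most $j$ of $U$ at the cell nodes and of $H$ at the edge nodes.
\end{definition}

Note that $f^F(x)$ and $Df^F(x)$ depend only on the $2$-jet of $F$ at $x$.

\subsection{Families and Branches}

The \emph{index} of a nonsingular zero of $f^F$ is the number of positive eigenvalues of its Jacobian.

\begin{lem}\label{constant}
Type and index are constant along a connected continuous family of nonsingular zeros.
\end{lem}

\begin{proof}
This is clear for the index. Membership in $W\in\calL$ is a closed condition. It is also open, by the Implicit Function Theorem applied in $W$ and in $V^n$.
\end{proof}

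\begin{definition}
A \emph{family} is a potential $F_s$ that depends smoothly on $s\in\R$. We write $f(x,s):=f^{F_s}(x)$, and give the set of families the topology of $C^\infty$ convergence on compact sets.
A \emph{singular point} is a zero $(x^0,s_0)$ of $f$ at which $D_xf$ is singular.
A \emph{branch} at this point is the germ of an arc of nonsingular zeros that ends at $(x^0,s_0)$.
Its \emph{side} is the sign of $s-s_0$.
The \emph{branching pattern} is the list of the triples (side, type, index) of all the branches.
\end{definition}

A curve passing through the singular point counts as two branches.
If $x^0$ has type $W$, then the type of every nearby point contains $W$.
The branches of type $W$ form the \emph{mother}, and the other branches are \emph{daughters}.

\section{Factors and Critical Eigenspaces}

In this section we describe the Jacobians that are singular in codimension one.

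\begin{definition}
For $W\in\calL$, let $\calJ_W$ be the affine space of symmetric operators $J$ on $V^n$ of the form
\[
\ip{Jy}{y}=\sum_i\ip{S_iy_i}{y_i}-\sum_{\text{edges } ij}\ip{T_{ij}(y_j-y_i)}{y_j-y_i}.
\]
Here $S_i$ and $T_{ij}$ are symmetric $k\times k$ matrices. We require $S_i=S_j$ if $x_i=\pm x_j$ identically on $W$, and $T_{ij}=T_{i'j'}$ if $x_j-x_i=\pm(x_{j'}-x_{i'})$ identically on $W$. For Laplacian coupling we require $T_{ij}=I$.
\end{definition}

If $x\in W$, then $Df^F(x)\in\calJ_W$. If $x\in W^\circ$, then every element of $\calJ_W$ arises in this way.
Hence every $J\in\calJ_W$ preserves each $W'\in\calL$ that contains $W$, and so it also preserves the orthogonal complement of $W'$.
Note that $\calJ_W$ is closed under adding multiples of the identity $I$.

\begin{definition}
The \emph{bifurcation polynomial} of $W$ is $P_W(J):=\det J$, as a polynomial on $\calJ_W$.
A \emph{factor} is an irreducible real factor $q$ of $P_W$, taken up to a scalar.
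For $W\subseteq W'\in\calL$, let $m_q(W')$ be the multiplicity of $q$ in the polynomial $\det(J|_{W'})$.
We call $W'$ \emph{$q$-minimal} if it is minimal among these subspaces subject to $m_q(W')>m_q(W)$.

A \emph{simple zero} of $q$ is a $J\in\calJ_W$ such that $q(J)=0$, $dq_J[I]\ne0$, and no other factor vanishes at $J$.
\end{definition}

Part (3) of the next result is our substitute for Schur's Lemma.

\begin{prop}\label{factor}
Let $W\in\calL$.
\begin{enumerate}
\item The simple zeros of each factor form a nonempty hypersurface in $\calJ_W$. The remaining zeros of $P_W$ have codimension at least $2$.
\end{enumerate}
If $J$ is a simple zero of $q$ and $K=\ker J$, then the following hold.
\begin{enumerate}
\setcounter{enumi}{1}
\item $\dim(K\cap W')=m_q(W')$ whenever $W\subseteq W'\in\calL$.
\item If $B$ is a direction in $\calJ_W$, then $\ip{B\eta}{\eta}=\dfrac{dq_J[B]}{dq_J[I]}\,|\eta|^2$ for all $\eta\in K$.
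\item $m_q(W)\le1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The polynomial $P_W(J+tI)$ is monic in $t$ and has only real roots.
So for each factor $q$, the leading coefficient of $q(J+tI)$ in $t$ is a constant, the degree in $t$ is positive, and the roots are real.
In particular $dq[I]$ is a nonzero polynomial that is not divisible by $q$.
The common zeros of $q$ and $dq[I]$, and those of two different factors, therefore have codimension at least $2$.
A general line $J+\R I$ avoids all of them and contains a zero of $q$.

(2) Since $J$ is symmetric, $\dim(K\cap W')$ is the order of $\det((J+tI)|_{W'})$ at $t=0$.

(3) Let $m=\dim K$, and let $B_K$ be the compression of $B$ to $K$. We find the coefficient of $\eps^m$ in $P_W(J+\eps(B-tI))$ in two ways.
The splitting $K\oplus K^\perp$ gives a nonzero constant times $\det(B_K-tI)$.
The factorization of $P_W$ gives a nonzero constant times $(dq_J[B]-t\,dq_J[I])^m$.
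Thus the symmetric operator $B_K$ has the single eigenvalue $dq_J[B]/dq_J[I]$.

(4) Let $\varphi\in K\cap W$ with $\varphi_i\ne0$. Let $B$ be the direction that adds $\varphi_i\varphi_i^T$ to $S_i$ and to the blocks required to equal $S_i$.
On $W$ its quadratic form is a positive multiple of $\ip{\varphi_i}{y_i}^2$. This form has rank one on $K\cap W$, and by (3) it is a multiple of $|y|^2$ there. Hence $\dim(K\cap W)=1$.
\end{proof}

The factors with $m_q(W)=1$ will give folds of the mother. The following estimate controls all the zeros near such a point, including those outside $W$.

\begin{lem}\label{fold}
Let $(x^0,0)$ be a singular point of a family. Assume that $x^0\in W^\circ$ with $W\in\calL$, that the Jacobian $J$ is a simple zero of a factor, and that $K=\ker J$ contains a unit vector $\varphi\in W$.
Let $\kappa:=D^3E^{F_0}(x^0)[\varphi,\varphi,\varphi]$. Then the nearby zeros $(x^0+y,s)$ satisfy
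\[
\tfrac12\kappa|y|^2+s\ip{\partial_sf(x^0,0)}{\varphi}=O(s^2+|s||y|+|y|^3).
\]
\end{lem}

\begin{proof}
Taylor's formula gives
\[
Jy+s\,\partial_sf+\tfrac12D_x^2f[y,y]=O(s^2+|s||y|+|y|^3).
\]
So the component of $y$ in $K^\perp$ is $O(|s|+|y|^2)$.
The derivative $B$ of the Jacobian along $\varphi$ is a direction in $\calJ_W$. By Proposition~\ref{factor}(3), its quadratic form on $K$ is $\kappa|\eta|^2$.
Now take the inner product with $\varphi$, and use $\ip{D^2_xf[y,y]}{\varphi}=\ip{By}{y}$.
\end{proof}

A fold can have a kernel of dimension greater than one only in the presence of anti-synchrony. Example~\ref{star} shows that this does happen.

\begin{prop}\label{perron}
Assume $W\in\calL$ is defined by equations $x_i=x_j$ alone. Then exactly one factor has $m_q(W)=1$, and this factor has $m_q(V^n)=1$.
\end{prop}

\begin{proof}
Take all $T_{ij}=I$, and let all $S_i$ equal one matrix with positive entries. Subtract a multiple of $I$ so that the largest eigenvalue of the resulting $J$ is $0$.
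By the Perron--Frobenius Theorem this eigenvalue is simple, with a positive eigenvector $\varphi$.
The vector with all entries $1$ lies in $W$ and is not orthogonal to $\varphi$, so $\varphi\in W$.
Hence $J$ is a simple zero of a factor $q$ with $m_q(W)=m_q(V^n)=1$.

By Proposition~\ref{factor}(3), $q$ depends on every diagonal entry of every block $S_i$.
The polynomial $\det(J|_W)$ has degree one in each of these variables.
Any further factor of it would therefore be constant in the direction $I$. This was excluded in the proof of Proposition~\ref{factor}(1).
\end{proof}

\section{Polynomial Potentials}

We now analyze a finite-dimensional space of potentials that will serve as a model for all generic families. We use the basic facts on the dimension and connected components of semialgebraic sets \cite{BCR}.

Let $N$ be twice the total number of cells and edges, so that $N$ bounds the number of nodes. Put
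\[
R:=3kN+2,\qquad d:=2N(R+1).
\]
Let $\calP_0$ be the space of pairs $(U,H)$ of polynomials of degree at most $d-2$ with the parities required by the class. For Laplacian coupling we take $H=0$ in $\calP_0$. Let
\[
\calP:=\Big(\tfrac1d\textstyle\sum_{a=1}^k v_a^d,\ \tfrac12|v|^2\Big)+\calP_0,
\qquad \omega:=\big(\tfrac12|v|^2,0\big),\qquad \ell:=\dim\calP .
\]
The maps $F\mapsto E^F$ and $F\mapsto f^F$ are linear, and we apply them to $\calP_0$ as well. Thus $f^\omega(x)=x$.

Polynomials of degree less than $N(R+1)$ realize arbitrary $R$-jets at $N$ distinct points.
Taking even parts where needed, we see that the $R$-jet of any potential at $x$ is the $R$-jet of an element of $\calP$.
By using the interpolant of least norm, we can make this element depend smoothly on the jet and on $x$, as long as $x$ stays in one stratum. We refer to this as \emph{Hermite interpolation}.

\subsection{The Discriminant}

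For $p$ in the complexification $\calP_\C$, each coordinate of $f^p$ is the $(d-1)$st power of the corresponding variable plus terms of lower degree.
So the complex zeros of $f^p$ are bounded, locally uniformly in $p$, and they are finite in number.
The \emph{discriminant}
\[
\Sigma:=\{p\in\calP_\C\mid f^p\text{ has a singular complex zero}\}
\]
is therefore a closed algebraic set, defined over $\R$.

\begin{prop}\label{good}
There is a closed semialgebraic set $\Sigma'\subseteq\calP$ of dimension at most $\ell-2$ such that every real $p\in\Sigma\setminus\Sigma'$ has the following properties.
\begin{enumerate}
\item Near $p$, the set $\Sigma$ is a smooth complex hypersurface transverse to $\omega$.
\item The number of distinct complex zeros is constant on $\Sigma$ near $p$.
\item Each real singular zero $x$ of $f^p$ lies in $W^\circ$ for some $W\in\calL$, and $Df^p(x)$ is a simple zero of a factor of $P_W$.
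\item If in addition $0\ne\varphi\in W\cap\ker Df^p(x)$, then $D^3E^p(x)[\varphi,\varphi,\varphi]\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $p\in\calP_\C$ and let $\sigma\to+\infty$. After the substitution $x=\sigma^{1/(d-2)}y$, the equation $f^{p+\sigma\omega}(x)=0$ tends to the system $y^{d-1}+y=0$ in each coordinate. Its solutions stay bounded, and the zeros of the limit are nonsingular.
So $\Sigma$ contains no line in the direction $\omega$.
It follows that $\Sigma\ne\calP_\C$, and that the irreducible equation of each hypersurface in $\Sigma$ has a nonzero derivative along $\omega$.
This gives (1) outside codimension $2$.
The number of zeros is a constructible function on $\Sigma$, so (2) also holds outside codimension $2$.

For (3) and (4) we count dimensions of real pairs $(x,p)$ with $p=(U,H)$.
Fix a stratum, and let $W$ be the smallest polydiagonal containing it.
For $x$ in the stratum, the vector $(g(x_i))_i$ ranges over exactly $W$ as $U$ varies.
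So the equation $f^p(x)=0$ requires the coupling term in Equation~\eqref{field} to lie in $W$, and then it imposes $\dim W$ independent affine conditions on $U$.
Singularity is a further nontrivial condition on $U$, since we can add any multiple of $I$ to the Jacobian without changing $f^p(x)$.
Hence the singular pairs have dimension at most $\ell-1$.
Equality requires that the stratum be $W^\circ$, and that the coupling term lie in $W$ for an open set of $(x,H)$. It then does so for all $x\in W$ and all $H$ occurring in $\calP$, and Hermite interpolation gives $W\in\calL$.

For $W\in\calL$, the set
\begin{equation}\label{ZW}
Z_W:=\{(x,p)\in W^\circ\times\calP\mid f^p(x)=0\}
\end{equation}
has dimension $\ell$. For each $x$, the map $p\mapsto Df^p(x)$ sends the fiber of $Z_W$ affinely onto $\calJ_W$.
By Proposition~\ref{factor}(1), the pairs violating (3) have dimension at most $\ell-2$.

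In (4) the vector $\varphi$ is unique up to a scalar. Choose $i$ with $\varphi_i\ne0$. For odd internal dynamics we have $x_i\ne0$, because $x\in W^\circ$.
So we can add any symmetric tensor $\Theta$ to $D^3U(x_i)$, and correspondingly $-\Theta$ to $D^3U(-x_i)$ in the odd case, while keeping the rest of the $3$-jet.
This changes $D^3E^p(x)[\varphi,\varphi,\varphi]$ by a positive multiple of $\Theta[\varphi_i,\varphi_i,\varphi_i]$.
Hence the pairs violating (4) also have dimension at most $\ell-2$.
Projecting the exceptional sets to $\calP$ and taking the closure of their union gives $\Sigma'$.
\end{proof}

\begin{definition}
We fix $\Sigma'$. A \emph{good pair} $(x^0,p^0)$ consists of a real $p^0\in\Sigma\setminus\Sigma'$ and a real singular zero $x^0$ of $f^{p^0}$.
\end{definition}

A good pair determines a subspace $W$, a Jacobian $J$ with kernel $K$, and a factor $q$.

\subsection{Sheets}

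Let $(x^0,p^0)$ be a good pair. Every $p$ near $p^0$ can be written uniquely as
\[
p=p'+\nu\omega
\]
with $p'\in\Sigma$ near $p^0$ and $\nu$ small. The functions $p'(p)$ and $\nu(p)$ are holomorphic, and real for real $p$.

Let $p'$ range over a small polydisc in $\Sigma$, taken in real coordinates.
Over $\nu\ne0$ the complex zeros of $f^p$ form a finite covering space.
There is an integer $e\ge1$ such that, for each sign $\eps=\pm1$, the substitution $\nu=\eps\tau^e$ makes this covering trivial.
The zeros are then given by holomorphic functions $\xi(p',\tau)$ that have distinct values for $\tau\ne0$.
They are bounded, so they extend holomorphically to $\tau=0$.

On the connected set where $p'$ is real and $\tau>0$, conjugation permutes these functions. Thus each $\xi$ is real either everywhere or nowhere on this set.

\begin{definition}
A \emph{sheet} of sign $\eps$ at $(x^0,p^0)$ is one of these functions $\xi$ that is real for real $p'$ and $\tau>0$, and satisfies $\xi(p^0,0)=x^0$.
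\end{definition}

Each sheet has a type and an index by Lemma~\ref{constant}.

\begin{lem}\label{spine}
For $p'\in\Sigma$ near $p^0$, the map $f^{p'}$ has exactly one complex zero $x^*(p')$ near $x^0$. This zero is singular and holomorphic in $p'$, and it lies in $W^\circ$ for real $p'$. Every sheet satisfies $\xi(p',0)=x^*(p')$.
\end{lem}

\begin{proof}
An isolated zero of a holomorphic map between spaces of equal dimension persists under perturbation, and its multiplicity is conserved.
With Proposition~\ref{good}(2) this gives uniqueness. It also shows that $x^*(p')$ has multiplicity greater than one, so it is singular.
By persistence, some $\xi$, possibly not real, has $\xi(p^0,0)=x^0$. Every such $\xi$ satisfies $\xi(p',0)=x^*(p')$ by uniqueness.
For real $p'$, uniqueness makes $x^*(p')$ real, and persistence within the complexification of $W$ puts it in $W$. Finally, $W^\circ$ is open in $W$.
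\end{proof}

By Hermite interpolation, choose $r,b\in\calP_0$ with zero second components, whose first components satisfy
\begin{equation}\label{rb}
r(v)=\tfrac12|v-a|^2+O(|v-a|^3),\qquad b(v)=|v-a|^4+O(|v-a|^5)
\end{equation}
at each cell node $a$ of $x^0$. For the potential $p^0+\beta b+\sigma r$, the point $x^0$ is a zero with Jacobian $J+\sigma I$.

\begin{lem}\label{normal}
The differential $d\nu$ at $p^0$ has the following description.
\begin{enumerate}
\item Assume $K\cap W=0$. Let $\bar x(p)$ be the zero of $f^p$ in $W$ near $x^0$, and let $\lambda(p):=q(Df^p(\bar x(p)))$. Then $d\nu$ is a nonzero multiple of $d\lambda$, and $d\nu[r]\ne0$.
\item Assume $K\cap W=\R\varphi\neq0$. Then $d\nu$ is a nonzero multiple of the functional $\dot p\mapsto\ip{f^{\dot p}(x^0)}{\varphi}$.
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to show that each functional is nonzero and annihilates the tangent space of $\Sigma\cap\calP$.
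In (1), we have $\bar x=x^*$ on $\Sigma\cap\calP$, so $\lambda$ vanishes there. Also $d\lambda[r]=dq_J[I]\ne0$.
In (2), differentiate $f^{p'}(x^*(p'))=0$ and take the inner product with $\varphi$. The functional is nonzero because $f^{\dot p}(x^0)$ ranges over $W$.
\end{proof}

The next result is the square root bound. It needs no nondegeneracy of the quadratic or cubic terms on $K$, which the graph could force to fail.

\begin{prop}\label{sqrt}
Every sheet satisfies $|\xi(p',\tau)-x^*(p')|=O(\tau^{e/2})$, uniformly for real $p'$ near $p^0$ and small $\tau\ge0$.
\end{prop}

\begin{proof}
It is enough to prove the estimate at $p'=p^0$. Indeed, it then applies to each of the nearby good pairs $(x^*(p'),p')$. So the coefficients of $\tau^j$ in $\xi$ vanish identically for $0<j<e/2$, and this gives uniformity.

If $K\cap W\ne0$, apply Lemma~\ref{fold} to the family $p^0+\nu\omega$. We have $\kappa\ne0$ by Proposition~\ref{good}(4), so $|y|^2=O(|\nu|)$, as required.

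Assume $K\cap W=0$, and let $p=p^0+\beta b+\sigma r$. Since $p\in\Sigma$ for $\sigma=0$, we have $\nu(p)=\sigma u(\beta,\sigma)$ with $u$ analytic. Lemma~\ref{normal} gives $u(0,0)\ne0$.
Put $\sigma=\pm\theta^e$, with the sign for which $\nu$ has the sign of the sheet when $\theta>0$. Then
\[
y(\beta,\theta):=\xi\big(p'(p),\theta|u|^{1/e}\big)-x^0
\]
is real analytic, and $y(\beta,0)=0$ by Lemma~\ref{spine}.
Unless $y$ vanishes identically, we can write $y=\theta^\alpha\psi(\beta)+O(\theta^{\alpha+1})$ with $\alpha\ge1$ and $\psi\not\equiv0$.

Consider the energy difference $\Phi(\beta,\theta):=E^p(x^0+y)-E^p(x^0)$.
Both points are critical, so only the explicit dependence on $p$ contributes to the derivatives of $\Phi$. Equation~\eqref{rb} gives
\begin{align*}
\partial_\theta\Phi&=\pm e\theta^{e-1}\sum_i r(x^0_i+y_i)=O(\theta^{e-1+2\alpha}),\\
\partial_\beta\Phi&=\sum_i b(x^0_i+y_i)=\theta^{4\alpha}\sum_i|\psi_i(\beta)|^4+O(\theta^{4\alpha+1}).
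\end{align*}
Since $\Phi(\beta,0)=0$, the first equation shows that $\theta^{e+2\alpha}$ divides $\Phi$. Hence it divides $\partial_\beta\Phi$.
The sum of fourth powers is not identically zero, because $\psi$ is real.
Therefore $e+2\alpha\le4\alpha$, and $y=O(\theta^{e/2})$.
For $\beta=0$ we have $p'(p)-p^0=O(\theta^e)$, and the estimate for $\xi(p^0,\tau)$ follows.
\end{proof}

\section{Exclusion of Other Bifurcations}

Now we show that the sheets at good pairs account for every singular point of a generic smooth family.

\begin{definition}
A singular point $(x^0,s_0)$ of a family is \emph{regular} if there are a good pair $(x^0,p^0)$ and an $r^0\in\calP_0$ with $d\nu_{p^0}[r^0]\ne0$, such that $F_{s_0}$ and $\partial_sF_{s_0}$ have the same $R$-jets at $x^0$ as $p^0$ and $r^0$, respectively.
We call $(p^0,r^0)$ a \emph{model}. A family is \emph{regular} if all its singular points are regular.
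\end{definition}

\subsection{Reduction to the Model}

Nodes that coincide at $x^0$ separate along the daughters. So we need an interpolation that is smooth across strata.

\begin{lem}\label{interp}
Let $x^0\in V^n$. For $x$ near $x^0$ there are linear maps $\Pi_x$, from differences of potentials to $\calP_0$, with the following properties.
\begin{enumerate}
\item $\Pi_x\phi$ and $\phi$ have the same $2$-jet at $x$.
\item For a smooth family $\phi_s$, the map $(x,s)\mapsto\Pi_x\phi_s$ is smooth. It depends continuously on the family in the $C^\infty$ topology.
\item If the $R$-jet of $\phi$ at $x^0$ is zero, then $\Pi_x\phi=O(|x-x^0|^3)$.
\end{enumerate}
\end{lem}

\begin{proof}
We treat the two components separately. Let $\phi$ denote one of them, and let $a_1(x),\dots,a_M(x)\in\R^k$ be its nodes, listed with repetitions, where $M\le N$.
In each of the $k$ coordinates, list the coordinates of the nodes, each three times. The product of these lists is a grid.
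Fix a cutoff function $\chi$ that is $1$ near the points $a_l(x^0)$, and $0$ near the other points of the grid of $x^0$.

Let $\Pi_x\phi$ be the tensor product Newton interpolant of $\chi\phi$ on the grid of $x$. Its degree is at most $k(3N-1)$, and it satisfies (1).
Its coefficients in the Newton basis are mixed divided differences. The Hermite--Genocchi formula writes them as integrals of derivatives of $\chi\phi$ over products of simplices, and this proves (2).

The derivative of a divided difference with respect to one of its nodes is the divided difference with that node repeated.
So at $x^0$, the coefficients and their first two derivatives are linear combinations of derivatives of $\chi\phi$ at grid points, of order at most $k(3N-1)+2\le R$. This proves (3).
If $\phi$ is required to be even, its list of nodes is symmetric, and we replace $\Pi_x\phi$ by its even part.
\end{proof}

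\begin{prop}\label{reduce}
Let $(x^0,s_0)$ be a regular singular point with model $(p^0,r^0)$, and let $c:=d\nu[r^0]$.
Near $(x^0,s_0)$, the zero set of $f$ consists of this point and one branch for each sheet at $(x^0,p^0)$.
The branch has the type and index of its sheet. If the sheet has sign $\eps$, the branch has a smooth parametrization by $\tau\ge0$ with
\[
s-s_0=\eps\tau^e/c+o(\tau^e),\qquad x-x^0=O(\tau^{e/2}).
\]
\end{prop}

\begin{proof}
Take $s_0=0$, and define
\begin{equation}\label{t}
t(x,s):=p^0+sr^0+\Pi_x(F_s-p^0-sr^0)\in\calP .
\end{equation}
By Lemma~\ref{interp}, the value and the Jacobian of $f(\cdot,s)$ at $x$ are those of the polynomial vector field $f^{t(x,s)}$ at $x$. Moreover
\begin{equation}\label{tclose}
t(x,s)=p^0+sr^0+O(s^2+|x-x^0|^3).
\end{equation}
Therefore a nearby point $(x,s)$ is a singular point exactly when
\begin{equation}\label{singsys}
x=x^*\big(p'(t(x,s))\big),\qquad \nu(t(x,s))=0 .
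\end{equation}
It is a nonsingular zero exactly when
\begin{equation}\label{sheetsys}
x=\xi\big(p'(t(x,s)),\tau\big),\qquad \nu(t(x,s))=\eps\tau^e
\end{equation}
for some $\tau>0$ and some sheet $\xi$ of sign $\eps$. The point $(x,s)$ determines $\eps$, $\tau$ and $\xi$.

By Equation~\eqref{tclose}, the derivative of either system with respect to $(x,s)$ at $(x^0,0)$ and $\tau=0$ is block triangular, with diagonal blocks $I$ and $c$.
So $(x^0,0)$ is the only nearby solution of System~\eqref{singsys}, and System~\eqref{sheetsys} has a unique smooth solution $(x(\tau),s(\tau))$ for each sheet.
Type and index are inherited from the sheet.

Write $y=x(\tau)-x^0$. Proposition~\ref{sqrt} and Equation~\eqref{tclose} give
\[
|y|=O(|s|+|y|^3+\tau^{e/2}),\qquad cs=\eps\tau^e+O(s^2+|y|^3).
\]
The first estimate gives $|y|=O(|s|+\tau^{e/2})$. Substituting it in the second gives both conclusions.
\end{proof}

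\subsection{Persistence and Genericity}

\begin{prop}\label{persist}
A regular singular point has a neighborhood in which every sufficiently close family has exactly one singular point. This point is regular, and it has the same subspace $W$, factor $q$ and branching pattern.
\end{prop}

\begin{proof}
Define $\tilde t$ by Equation~\eqref{t} with the perturbed family $\tilde F$ in place of $F$. It is $C^1$-close to $t$.
So System~\eqref{singsys} for $\tilde t$ has a unique solution $(\tilde x,\tilde s)$ in a fixed neighborhood, and this solution is close to $(x^0,s_0)$.
It is the only singular point there, and $\tilde x\in W^\circ$ by Lemma~\ref{spine}.

The $R$-jets of $\tilde F_{\tilde s}-p^0$ and $\partial_s\tilde F_{\tilde s}-r^0$ at $\tilde x$ are small.
Hermite interpolation in $W^\circ$ gives $\tilde p$ near $p^0$ and $\tilde r$ near $r^0$ with the same $R$-jets at $\tilde x$ as $\tilde F_{\tilde s}$ and $\partial_s\tilde F_{\tilde s}$.
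Since $\tilde x$ is a singular zero of $f^{\tilde p}$, the pair $(\tilde x,\tilde p)$ is good. Also $d\nu_{\tilde p}[\tilde r]$ has the sign of $c$.
The sheets at $(\tilde x,\tilde p)$ are the restrictions of the sheets at $(x^0,p^0)$, so Proposition~\ref{reduce} gives the same pattern.
The factor is unchanged because only $q$ vanishes near $J$.
\end{proof}

\begin{thm}\label{generic}
For every family $F_s$, the family $F_s+p+cs\omega$ is regular for Lebesgue almost every $(p,c)\in\calP_0\times\R$. The regular families form a residual set.
\end{thm}

\begin{proof}
Fix a stratum $X$. Hermite interpolation gives a smooth map $Q:X\times\R\to\calP$ such that $Q(x,s)$ has the $R$-jet of $F_s$ at $x$.
If $(x,s)\in X\times\R$ is a singular point of the perturbed family, then
\[
p^0:=Q(x,s)+p+cs\omega,\qquad r^0:=\partial_sQ(x,s)+c\omega
\]
have the jets required of a model, and $x$ is a singular zero of $f^{p^0}$.
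Note that $d\nu[\omega]=1$. So if the point is not regular, there are two cases.

Case 1: $p^0\in\Sigma'$. Each $f^{p^0}$ has finitely many zeros, so $(x,p^0,s,c)$ lies in a semialgebraic set of dimension at most $(\ell-2)+2$. The pair $(p,c)$ is a smooth function of these variables.

Case 2: $(x,p^0)$ is good and $c=-d\nu_{p^0}[\partial_sQ(x,s)]$. Then $(p,c)$ is a smooth function of $(x,p^0,s)$, which lies in a semialgebraic set of dimension at most $(\ell-1)+1$.

In both cases $(p,c)$ lies in a null subset of the $(\ell+1)$-dimensional space $\calP_0\times\R$. There are finitely many strata, so the first statement follows.

For a compact $Y\subseteq V^n\times\R$, consider the families whose singular points in $Y$ are all regular. They form an open set by Proposition~\ref{persist} and compactness, and a dense set by the first statement. Now intersect over an exhaustion of $V^n\times\R$.
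\end{proof}

\begin{example}
If $F$ does not depend on $s$, then rescaling $s$ removes $c$. So $F+p+s\omega$ is regular for almost every $p$.
In particular, the equation
\[
-(Lx)_i+sx_i+x_i^3+\rho(x_i)=0
\]
gives a regular family for almost every odd polynomial $\rho$ of degree at most $d-3$. The equation studied in \cite{NSS3} is the case $\rho=0$.
\end{example}

\section{Existence and Growth of Branches}

Throughout this section $(x^0,0)$ is a regular singular point with subspace $W$, Jacobian $J$, kernel $K$ and factor $q$.
We write $A\asymp B$ if $A/B$ stays between two positive constants.

\begin{prop}\label{mother}
The zeros in $W\times\R$ near $(x^0,0)$ form a smooth curve. It is a graph $x=\bar x(s)$ if $m_q(W)=0$, and it has a quadratic fold if $m_q(W)=1$.
Along this curve all $\dim K$ critical eigenvalues cross zero with the same nonzero speed.
A subspace $W\subseteq W'\in\calL$ with $m_q(W')=m_q(W)$ contains no daughter.
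\end{prop}

\begin{proof}
Assume $m_q(W)=0$. The Implicit Function Theorem gives $\bar x(s)$. Let $J(s)$ be the Jacobian there.
In the notation of Lemma~\ref{normal} and Equation~\eqref{t}, we have $q(J(s))=\lambda(t(\bar x(s),s))$. Its derivative at $0$ is $d\lambda[r^0]\ne0$.
By Proposition~\ref{factor}(3), the compression of $J'(0)$ to $K$ is $\gamma I$ with $\gamma\ne0$. So each critical eigenvalue is $\gamma s+O(s^2)$.

Assume $K\cap W=\R\varphi$ with $|\varphi|=1$. Lemma~\ref{normal} gives $\ip{\partial_sf}{\varphi}\ne0$, so $f:W\times\R\to W$ is a submersion at $(x^0,0)$.
Its zero curve has the form $x=x^0+\theta\varphi+O(\theta^2)$, and $|s|\asymp\theta^2$ by Lemma~\ref{fold} and Proposition~\ref{good}(4).
As in the proof of Lemma~\ref{fold}, the derivative of the Jacobian along the curve compresses to $\kappa I$ on $K$, where $\kappa\ne0$.

If $K\cap W'=K\cap W$, the same arguments show that the zeros in $W'\times\R$ form a single smooth curve. This curve must be the mother.
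\end{proof}

We recall the Morse relation \cite{Conley,CZ}. Let $x^0$ be an isolated critical point of a smooth function on a Euclidean space. Suppose that a small perturbation has only nondegenerate critical points in a fixed small ball about $x^0$. Let $M(z)$ be the sum of $z^{\mathrm{index}}$ over these points. Then
\begin{equation}\label{morse}
M(z)=M_0(z)+(1+z)Q(z),
\end{equation}
where $M_0$ and $Q$ have nonnegative integer coefficients. Here $M_0$ is the Poincar\'e polynomial of the Conley index of $x^0$, and it does not depend on the perturbation.

\begin{prop}\label{branch}
If $W\subseteq W'\in\calL$ and $m_q(W')>m_q(W)$, then $W'$ contains at least two daughters. If $W'$ is $q$-minimal, they have type exactly $W'$.
\end{prop}

\begin{proof}
The restriction of $f(\cdot,s)$ to $W'$ is the gradient of the restricted energy.
By Proposition~\ref{reduce}, the zero $x^0$ is isolated at $s=0$, and the nearby zeros for $s\ne0$ are nonsingular.
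Let $M_+$ and $M_-$ be the polynomials in Equation~\eqref{morse} for the two sides, with indices computed in $W'$.
Put $m=m_q(W')$. By Proposition~\ref{mother}, the indices of the two mother branches differ by $m$.

Assume by way of contradiction that $W'$ contains no daughter.
If $m_q(W)=0$, then $M_+$ and $M_-$ are different monomials. But a single monomial in Equation~\eqref{morse} forces $Q=0$, so both equal $M_0$.
If $m_q(W)=1$, then one side has no zeros, so $M_0=0$. On the other side $z^j+z^{j+m}=(1+z)Q(z)$ for some $j$. Then $Q(1)=1$, so $Q$ is a monomial and $m=1$. This contradicts $m>m_q(W)$.

Equation~\eqref{morse} also shows that $M_+(1)+M_-(1)$ is even. So the number of daughters in $W'$ is even, and hence at least two.
The type $W''\subseteq W'$ of such a daughter satisfies $m_q(W'')>m_q(W)$ by Proposition~\ref{mother}. This proves the last statement.
\end{proof}

\begin{prop}\label{growth}
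If $m_q(W)=0$, then each daughter satisfies either $|x-\bar x(s)|\asymp|s|$ or $|x-\bar x(s)|\asymp|s|^{1/2}$.
If $m_q(W)=1$, then all branches lie on the same side and satisfy $|x-x^0|\asymp|s|^{1/2}$.
\end{prop}

\begin{proof}
The second statement follows from Lemma~\ref{fold}, since $\kappa$ and $\ip{\partial_sf}{\varphi}$ are nonzero.

Assume $m_q(W)=0$. Let $y=x-\bar x(s)$, and let $\eta$ be its component in $K$. We expand $f$ about the mother.
The component of the equation in $K^\perp$ gives $y-\eta=O(|s||y|+|y|^2)$, so $|y|\asymp|\eta|$. The component in $K$ then gives
\begin{equation}\label{reduced}
\gamma s\eta+\nabla C(\eta)=O(s^2|\eta|+|s||\eta|^2+|\eta|^3),
\end{equation}
where $C(\eta):=\frac16D^3E^{F_0}(x^0)[\eta,\eta,\eta]$ is a cubic form on $K$.

On a daughter $\eta\ne0$, so Equation~\eqref{reduced} gives $|s|=O(|\eta|)$.
In the smooth parametrization of Proposition~\ref{reduce} we therefore have $|\eta|\asymp\tau^\alpha$ for an integer $\alpha$ with $e/2\le\alpha\le e$.
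Assume $e/2<\alpha<e$, and put $j=e-\alpha$, so that $0<j<\alpha$.
The unit vector $\psi=\eta/|\eta|$ is smooth in $\tau\ge0$, and Equation~\eqref{reduced} becomes
\[
\nabla C(\psi)=-\gamma\frac{s}{|\eta|}\,\psi+O(\tau^\alpha).
\]
Euler's identity $3C(\psi)=\ip{\nabla C(\psi)}{\psi}$ gives $|C(\psi)|\asymp\tau^j$.
On the other hand $\frac{d}{d\tau}C(\psi)=\ip{\nabla C(\psi)}{\psi'}=O(\tau^j)$, so $C(\psi)=O(\tau^{j+1})$. This is a contradiction.
\end{proof}

We now collect these results in our main theorem.

\begin{thm}\label{main}
Fix a connected graph, a cell dimension $k$, and one of the four classes.
The regular families form a residual set.
Let $(x^0,s_0)$ be a singular point of a regular family, let $W$ be the type of $x^0$, and let $K$ be the kernel of the Jacobian. Then the following hold.
\begin{enumerate}
\item The point $x^0$ lies in $W^\circ$, and exactly one factor $q$ of $P_W$ vanishes at the Jacobian. We have $m_q(W)\le1$, and $\dim(K\cap W')=m_q(W')$ whenever $W\subseteq W'\in\calL$.
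\item The other nearby zeros form finitely many branches. The mother is a smooth curve, which is a graph over $s$ if $m_q(W)=0$ and has a quadratic fold if $m_q(W)=1$. Along it all critical eigenvalues cross zero with the same nonzero speed.
\item A subspace $W\subseteq W'\in\calL$ contains a daughter if and only if $m_q(W')>m_q(W)$. Every $q$-minimal subspace is the type of at least two daughters.
\item If $m_q(W)=0$, each daughter separates from the mother like $|s-s_0|$ or like $|s-s_0|^{1/2}$. If $m_q(W)=1$, all branches lie on one side and leave $x^0$ like $|s-s_0|^{1/2}$.
\item The singular point persists under small perturbations of the family, with the same $W$, $q$ and branching pattern. The pattern is determined by the $R$-jets of $F_{s_0}$ and $\partial_sF_{s_0}$ at $x^0$. Only finitely many patterns occur.
\end{enumerate}
Conversely, for every $W\in\calL$ and every factor $q$ of $P_W$, a nonempty open set of families has a regular singular point with subspace $W$ and factor $q$.
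\end{thm}

\begin{proof}
The first statement is Theorem~\ref{generic}.
Part (1) follows from Propositions~\ref{good} and \ref{factor}.
Parts (2), (3) and (4) follow from Propositions~\ref{reduce}, \ref{mother}, \ref{branch} and \ref{growth}.

In (5), persistence is Proposition~\ref{persist}. Families with the same jets have a common model, so they have the same pattern.
The signs, types and indices of the sheets are locally constant on the set of good pairs. This set is semialgebraic, so it has finitely many components. Each component gives at most two patterns, according to the sign of $c$.

For the converse, consider the pairs in the set $Z_W$ of Equation~\eqref{ZW} whose Jacobian is a simple zero of $q$. By Proposition~\ref{factor}(1) they form a nonempty manifold of dimension $\ell-1$.
Those with $p\in\Sigma'$ have dimension at most $\ell-2$. So the good pairs are dense in this manifold.
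For such a pair $(x^0,p^0)$, the point $(x^0,0)$ is a regular singular point of $p^0+s\omega$. Now apply Proposition~\ref{persist}.
\end{proof}

\begin{rem}
In the Laplacian classes, the proof of Theorem~\ref{main} uses only that $L$ is a fixed symmetric matrix.
So the theorem also holds for $f_i(x)=g(x_i)+(Mx)_i$ with any real symmetric $M$, where $\calL$ is the lattice of $M$-invariant polydiagonals.
This covers weighted undirected graphs and symmetric finite difference approximations of Dirichlet problems.
\end{rem}

\section{The Lattice of Invariant Subspaces and Its Bifurcations}

Write $W\to W'$ if some regular singular point of type $W$ has a daughter of type $W'$. By Proposition~\ref{persist}, this then happens for an open set of families.

\begin{cor}\label{hasse}
If $W\subsetneq W'$ are members of $\calL$ with no member strictly between them, then $W\to W'$.
\end{cor}

\begin{proof}
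The polynomial $\det(J|_{W'})/\det(J|_W)$ is not constant in the direction $I$, so it has a factor $q$. The subspace $W'$ is $q$-minimal, and Theorem~\ref{main} applies.
\end{proof}

The Hasse diagrams in \cite{NSS} use dashed arrows for the inclusions that break no symmetry. Corollary~\ref{hasse} shows that every one of these arrows is a structurally stable bifurcation.
The next two examples have $k=1$ and Laplacian coupling, so that $J=\operatorname{diag}(S_i)-L$. They show that the factors contain more information than the Hasse diagram.

\begin{example}
Let $G$ be the paw graph, with a triangle on the cells $1,2,3$ and the edge $34$. For $W=\{(a,a,b,a)\}$, write $u=S_1=S_2=S_4$ and $w=S_3$.
The orthogonal complement of $W$ is spanned by $(1,1,0,-2)$ and $(1,-1,0,0)$, which have Laplacian eigenvalues $1$ and $3$. Hence
\[
P_W=\big((u-1)(w-3)-3\big)\,(u-1)\,(u-3).
\]
The first factor gives a fold with no daughters, in agreement with Proposition~\ref{perron}.
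The second gives $W\to\{(a,a,b,c)\}$, which breaks no symmetry.
The third gives $W\to\R^4$, which skips a level of the lattice.
By Theorem~\ref{main}(3), these are all the generic bifurcations from $W$.
\end{example}

\begin{example}\label{star}
Let $G$ be the star with four leaves, with the center listed first, and let the internal dynamics be odd.
For $W=\{(0;a,a,-a,-a)\}$, write $w$ for the block of the center and $u$ for the common block of the leaves. Then
\[
P_W=(u-1)^3\big((w-4)(u-1)-4\big).
\]
The factor $q=u-1$ has $m_q(W)=1$ and $m_q(\R^5)=3$. Its kernel consists of the vectors supported on the leaves with sum zero.
So every generic fold in $W$ is also a branch point, and the lemma of \cite{BLIS} does not apply to $W$.
The subspaces $\{(0;a,b,-a,-b)\}$ and $\{(c;a,b,a',a')\}$ are both $q$-minimal, so both are types of daughters.
\end{example}

\section{Application to Cubic Forms}

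In this section $k=1$, the coupling is Laplacian, and the internal dynamics is arbitrary.
Let $W$ be the line of fully synchronous states. Then $\calJ_W=\{uI-L\}$, and the factors are $u-\mu$ for the eigenvalues $\mu$ of $L$.

Call a real cubic form $C$ on $\R^m$ \emph{nondegenerate} if $\nabla C(\eta)\ne0$ for $\eta\ne0$, and all real zeros of $\eta+\nabla C(\eta)$ are nonsingular.
These conditions are open. The number of zeros is finite, locally constant in $C$, and unchanged when $C$ is multiplied by a nonzero constant.

\begin{thm}\label{cubic}
Let $C$ be a nondegenerate cubic form on $\R^m$. There is a connected simple graph with a Laplacian eigenvalue $\mu>0$ of multiplicity $m$ that has the following property.
At every regular singular point with subspace $W$, factor $u-\mu$ and $g''\ne0$, the daughters on each side correspond bijectively to the nonzero real solutions of $\eta+\nabla C(\eta)=0$.
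\end{thm}

\begin{proof}
We may assume that $C$ has rational coefficients.
The cubes $\ip{v}{\eta}^3$ with $v\in\Z^m$ span the rational cubic forms. So a positive multiple of $C$ equals $\sum_i\ip{v_i}{\eta}^3$ for a finite list of integer vectors.
Replace each $v$ in the list by $2v,-v,-v$. This multiplies the sum of cubes by $6$ and makes $\sum_iv_i=0$.
Next, add all the integer points of a box that is centered at $0$ and contains the list and the standard basis vectors $e_j$.
Finally, add $T\ge2$ copies of each of the vectors $\pm e_j$.
These additions change neither the sum of the vectors nor the sum of cubes. Call the resulting list $v_1,\dots,v_M$.

Let $\calS$ be the set of nonempty $A\subseteq\{1,\dots,M\}$ with $\sum_{i\in A}v_i=0$.
We claim that $\varphi\in\R^M$ has sum zero on every $A\in\calS$ if and only if $\varphi_i=\ip{v_i}{\eta}$ for some $\eta$.
One direction is clear. For the other, the sets of size one and two show that $\varphi_i=\psi(v_i)$ for an odd function $\psi$ on the box. The sets of size three give $\psi(v+e_j)=\psi(v)+\psi(e_j)$ whenever $v$ and $v+e_j$ are in the box. So $\psi$ is linear.

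The graph has the cells $1,\dots,M$, and for each $A\in\calS$ it has $M+1$ further cells whose set of neighbors is $A$.
It is connected because $\{1,\dots,M\}\in\calS$.
The set $\calS\cup\{\emptyset\}$ is closed under complements, so each $i$ lies in exactly half of its members.
Hence the first $M$ cells have a common degree $\mu>M$. The further cells have degree at most $M$.

Let $B$ be the incidence matrix with rows indexed by the further cells, and let $\Lambda$ be the diagonal matrix of their degrees. The equation $L(\varphi,\zeta)=\mu(\varphi,\zeta)$ reads
\[
B^T\zeta=0,\qquad (\Lambda-\mu I)\zeta=B\varphi .
\]
These give $\ip{(\Lambda-\mu I)\zeta}{\zeta}=0$, so $\zeta=0$ and $B\varphi=0$.
By the claim, the eigenspace $K$ is parametrized by $\eta\in\R^m$.
Its squared norm is $2T|\eta|^2$ plus a quadratic form that does not depend on $T$.
So in suitable orthonormal coordinates on $K$, the form $\sum_i\varphi_i^3$ is a positive multiple of a form that tends to $C$ as $T\to\infty$.
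Fix $T$ so large that this form is nondegenerate and gives the same number of zeros as $C$.

The cubic form in Equation~\eqref{reduced} is now $C_K=\frac16g''\sum_i\varphi_i^3$.
Since $\nabla C_K$ vanishes only at $0$, that equation gives $|\eta|=O(|s|)$ on every branch.
Substitute $\eta=s\hat\eta$ in the Lyapunov--Schmidt reduced equation and divide by $s^2$. The result is a smooth equation $\gamma\hat\eta+\nabla C_K(\hat\eta)+O(s)=0$.
The Implicit Function Theorem at each zero of the limit finishes the proof.
\end{proof}

Regular singular points with $g''\ne0$ exist, by the density of good pairs shown in the proof of Theorem~\ref{main}.

\begin{example}
Let $C(\eta)=\eta_1|\eta|^2$, and write $\eta=(\eta_1,\eta')$. The equation $\eta+\nabla C(\eta)=0$ is
\[
\eta_1+3\eta_1^2+|\eta'|^2=0,\qquad (1+2\eta_1)\eta'=0 .
\]
Its only nonzero real solution is $(-1/3,0)$, where the Jacobian is $\operatorname{diag}(-1,\frac13,\dots,\frac13)$. Also $\nabla C$ vanishes only at $0$, so $C$ is nondegenerate.
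Thus for every $m$ there is a structurally stable bifurcation with an $m$-dimensional kernel and exactly two daughters, and the bound in Theorem~\ref{main}(3) is sharp.
For $m\ge2$ this cannot happen when a symmetry group acts irreducibly on the kernel, since the directions of the daughters would then span the kernel.
\end{example}

\section{Conclusion}

For gradient difference-coupled systems, anomalous invariant subspaces obey bifurcation laws as definite as those of fixed point subspaces.
Given the lattice of \cite{NSS}, one factors the polynomial $P_W$ for each subspace.
The factors list the generic critical eigenspaces, and their multiplicities decide exactly which invariant subspaces contain daughters.
In particular, a branch following algorithm that works in a $q$-minimal subspace is searching for branches that are known to exist.

Some questions remain. We have no combinatorial rule for deciding whether a subspace that is not $q$-minimal is the exact type of a daughter.
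Theorem~\ref{cubic} shows that a rule for counting all daughters would have to count the real eigenvectors of cubic forms.
Our proofs of the square root bound and of the existence of branches both use the energy. They do not cover vector fields that are not gradients, or Hopf bifurcations.

\end{document}
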